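# Cancel, then contract: a short proof of the Chen–Kiefer theorem on labelled Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kiefer proved that the total variation distance of two labelled Markov chains is the common limit of computable upper and lower bounds. They deduced that one can decide in polynomial time whether the distance is 1. We derive both results from one finite-dimensional inequality: once the common part of two state vectors is cancelled, the Hellinger affinity of the remainder contracts by a fixed factor. The proof uses no martingales, almost-sure limits, maximizing events or stationary distributions. It also shows that the bounds converge exponentially fast. Consequently the distance can be approximated in polynomial space, which answers a question of Kiefer (2018).

## 1. The theorem

A *labelled Markov chain* (LMC) consists of a set $Q$ of $n$ states, a finite alphabet $\Sigma$, and nonnegative $Q\times Q$ matrices $M(a)$, $a\in\Sigma$, whose sum is stochastic. Put $M(a_1\cdots a_k)=M(a_1)\cdots M(a_k)$. Two chains are compared by taking their disjoint union, so it suffices to consider one chain with two initial distributions.

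The letters $\mu,\nu,\alpha,\beta$ denote nonnegative row vectors indexed by $Q$. Write $|\mu|$ for the sum of the entries of $\mu$, and put $\mu^w=\mu M(w)$. A *subdistribution* is such a vector with $|\mu|\le1$. The unit vector of state $q$ is $\delta_q$, and $\mathbf 1$ is the all-ones column.

Let $P_\mu$ be the measure on $\Sigma^\omega$ with $P_\mu(w\Sigma^\omega)=|\mu^w|$. It is linear in $\mu$ and has total mass $|\mu|$. Write $\mu\equiv\nu$ if $P_\mu=P_\nu$, that is, if $|\mu^w|=|\nu^w|$ for all finite words $w$. Equivalences can be added, scaled, and multiplied on the right by $M(w)$.

A *common part* of $(\mu,\nu)$ is a pair $(\alpha,\beta)$ with
$$\alpha\le\mu,\qquad \beta\le\nu,\qquad \alpha\equiv\beta .$$
Its *mass* is $|\alpha|=|\beta|$. The common parts form a nonempty compact set, so there is a largest mass, which we denote by $c(\mu,\nu)$.

Fix initial distributions $\pi_1,\pi_2$. Following [3], define
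$$d=\sup_E\bigl(P_{\pi_1}(E)-P_{\pi_2}(E)\bigr),$$
$$\mathit{min}(k)=\sum_{w\in\Sigma^k}\min\{|\pi_1^w|,|\pi_2^w|\},\qquad \mathit{con}(k)=\sum_{w\in\Sigma^k}c(\pi_1^w,\pi_2^w),$$
$$R_r=\{s\in Q:\ \pi_1^w(r)>0\text{ and }\pi_2^w(s)>0\text{ for some }w\in\Sigma^*\}\qquad(r\in Q).$$
Here $E$ ranges over events, that is, measurable subsets of $\Sigma^\omega$. The number $d$ is the total variation distance.

**Theorem 1.**

**(a)** *There is $\theta\in(0,1)$, depending only on $M$, such that for all $k\ge0$,*
$$\mathit{con}(k)\ \le\ 1-d\ \le\ \mathit{min}(k)\ \le\ \mathit{con}(k)+\theta^{\lfloor k/n\rfloor}.$$
*In particular, $\mathit{min}(k)$ and $\mathit{con}(k)$ both converge to $1-d$.*

**(b)** *We have $d<1$ if and only if there are a state $r$ and subdistributions $\alpha\equiv\beta$ with $\alpha(r)>0$ and $\operatorname{supp}\beta\subseteq R_r$.*

**(c)** *For rational input written in binary, $d$ can be approximated to any given precision, and whether $d=1$ can be decided in polynomial time.*

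### Previous work

Apart from the rate in (a), Theorem 1 is due to Chen and Kiefer [3, Theorem 7, Corollary 8, Theorem 21 and Algorithm 1]. Their proof has five stages:

1. Doob's convergence theorem is applied to the likelihood ratio (Proposition 6).
2. Almost surely, where the limit is positive, the two conditional state distributions become asymptotically equivalent (Lemma 22).
3. A stopping argument and a three-way partition of the words give the convergence in (a) (Lemma 23).
4. A second limiting argument gives an event that attains $d$ (Lemma 10 and Theorem 11).
5. Such events and an auxiliary relation on subdistributions give (b) (Propositions 17–19).

Later work on monitoring, diagnosis and sequential testing [2, 4, 10] quotes the distance-1 algorithm from [3]. Akshay, Bazille, Fabre and Genest [1] gave a different polynomial-time test for the qualitative problem, by developing a notion of stationary distribution for hidden Markov models.

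Kiefer and Sistla [10] proved that $\mathit{min}(k)$ decays exponentially when $d=1$, using an auxiliary random walk and Azuma's inequality. Kiefer [9] showed that, for chains generating finite words, approximating the distance is #P-hard and in PSPACE. He left open whether the upper bound extends to infinite words.

### What is new

The main contribution is the proof in Section 2. Lemma 3 replaces stages 1–3, stage 4 is not needed, and stage 5 becomes a short direct argument. The proof requires no analysis of the recurrent classes or long-run behaviour of the chain. Beyond elementary facts, its only outside ingredient is polynomial-time linear programming [8], which is used for (c), as in [3].

To our knowledge, the exponential rate for arbitrary $d$ is also new, as is the polynomial-space bound for infinite words in Section 3.

Several ingredients are borrowed. Testing singularity with the Hellinger affinity goes back to Kakutani [6], and Kazakos [7] used the affinity for fully observed Markov chains. Removing common mass is the basic step of a coupling; see [5] for a recent recursive use. A uniform gap on blocks of $n$ letters appears, under the hypothesis $d=1$, in the "profiles" of [10]. The intersection of events in our proof of (b) is adapted from [3, Proposition 19]. The new step is to cancel before every block, which makes the gap uniform without any hypothesis on the chain.

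## 2. The proof

We first recall the classical equivalence test [11, 12], with its proof.

**Lemma 2.** *There is a set $U\subseteq\Sigma^n$ of at most $n$ words such that $\mu\equiv\nu$ if and only if $|\mu^u|=|\nu^u|$ for all $u\in U$. For rational $M$, it can be found in polynomial time.*

*Proof.* Let $V_k$ be the span of the columns $M(u)\mathbf 1$ with $u\in\Sigma^k$. Since $M(u)\mathbf 1=\sum_aM(ua)\mathbf 1$, we have $V_k\subseteq V_{k+1}$. Since $V_{k+1}=\sum_aM(a)V_k$, the sequence is constant as soon as two consecutive spaces agree. Their dimensions are at most $n$, so $V_n$ contains every $M(w)\mathbf 1$. As $|\mu^w|=\mu M(w)\mathbf 1$, any $U\subseteq\Sigma^n$ that indexes a basis of $V_n$ will do.

To find one, start from the empty word. If $U_k\subseteq\Sigma^k$ indexes a basis of $V_k$, Gaussian elimination selects $U_{k+1}$ from $\Sigma U_k$. ∎

### The contraction

Let $\Phi$ be the geometric mean of the masses left after cancelling a largest common part:
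$$\Phi(\mu,\nu)=\sqrt{\bigl(|\mu|-c(\mu,\nu)\bigr)\bigl(|\nu|-c(\mu,\nu)\bigr)} .$$

**Lemma 3.** *There is $\theta\in(0,1)$ such that for all $\mu,\nu$,*
$$\sum_{u\in\Sigma^n}\Phi(\mu^u,\nu^u)\ \le\ \theta\,\Phi(\mu,\nu).$$

*Proof.* Let $H(\mu,\nu)=\sum_{u\in\Sigma^n}\sqrt{|\mu^u|\,|\nu^u|}$. If $\mu$ and $\nu$ are distributions, then
$$1-H(\mu,\nu)=\frac12\sum_{u\in\Sigma^n}\Bigl(\sqrt{|\mu^u|}-\sqrt{|\nu^u|}\Bigr)^2. \tag{1}$$

*Pairs with nothing to cancel.* An equivalent pair can be scaled down. So $c(\mu,\nu)=0$ says exactly that there are no nonzero $\alpha\equiv\beta$ with $\operatorname{supp}\alpha\subseteq\operatorname{supp}\mu$ and $\operatorname{supp}\beta\subseteq\operatorname{supp}\nu$. This condition depends only on the two supports, and it persists when they shrink. Hence
$$K=\{(\mu,\nu):\ |\mu|=|\nu|=1,\ c(\mu,\nu)=0\}$$
is a finite union of products of closed simplices, and is therefore compact.

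No pair in $K$ is equivalent, so $H<1$ on $K$ by (1) and Lemma 2. Since $H$ is continuous, there is $\theta\in(0,1)$ with $H\le\theta$ on $K$. Rescaling $\mu$ and $\nu$ separately gives
$$H(\mu,\nu)\le\theta\sqrt{|\mu|\,|\nu|}\qquad\text{whenever }c(\mu,\nu)=0. \tag{2}$$
(If either vector is zero, both sides vanish.)

*Arbitrary pairs.* Take a common part $(\alpha,\beta)$ of $(\mu,\nu)$ of largest mass. Then $c(\mu-\alpha,\nu-\beta)=0$, because any common part of the remainder could be added to $(\alpha,\beta)$. For each word $u$, the pair $(\alpha^u,\beta^u)$ is a common part of $(\mu^u,\nu^u)$, so
$$\Phi(\mu^u,\nu^u)\le\sqrt{|(\mu-\alpha)^u|\,|(\nu-\beta)^u|}.$$
Summing and applying (2), we obtain
$$\sum_{u\in\Sigma^n}\Phi(\mu^u,\nu^u)\le H(\mu-\alpha,\nu-\beta)\le\theta\sqrt{|\mu-\alpha|\,|\nu-\beta|}=\theta\,\Phi(\mu,\nu).\qquad∎$$

### Proof of Theorem 1(a)

Define the *overlap*
$$m(\mu,\nu)=\inf_E\bigl(P_\mu(E^c)+P_\nu(E)\bigr),$$
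so that $m(\pi_1,\pi_2)=1-d$. Choosing an event $E$ is the same as choosing an arbitrary event $E_w$ for each $w\in\Sigma^k$ and putting $E=\bigcup_w wE_w$. Then $P_\mu(E)=\sum_wP_{\mu^w}(E_w)$, and likewise for the complements. Taking the infimum over each $E_w$ separately gives
$$1-d=\sum_{w\in\Sigma^k}m(\pi_1^w,\pi_2^w). \tag{3}$$

For all $\mu,\nu$ we have
$$c(\mu,\nu)\ \le\ m(\mu,\nu)\ \le\ \min\{|\mu|,|\nu|\}\ \le\ c(\mu,\nu)+\Phi(\mu,\nu). \tag{4}$$
The first inequality holds because every common part satisfies
$$P_\mu(E^c)+P_\nu(E)\ge P_\alpha(E^c)+P_\beta(E)=|\alpha|.$$
For the second, take $E=\emptyset$ and $E=\Sigma^\omega$. The third holds because the minimum of two nonnegative numbers is at most their geometric mean.

Put $g(k)=\sum_{w\in\Sigma^k}\Phi(\pi_1^w,\pi_2^w)$. Summing (4) over the pairs $(\pi_1^w,\pi_2^w)$ and using (3) gives
$$\mathit{con}(k)\le 1-d\le\mathit{min}(k)\le\mathit{con}(k)+g(k).$$
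We have $g(k)\le1$ because $\Phi(\mu,\nu)\le(|\mu|+|\nu|)/2$, and $g(k+n)\le\theta g(k)$ by Lemma 3. Hence $g(k)\le\theta^{\lfloor k/n\rfloor}$. ∎

### Proof of Theorem 1(b)

Suppose $d<1$. By (a), $\mathit{con}(k)>0$ for some $k$, so some pair $(\pi_1^w,\pi_2^w)$ has a nonzero common part $(\alpha,\beta)$. Any $r\in\operatorname{supp}\alpha$ then satisfies $\operatorname{supp}\beta\subseteq\operatorname{supp}\pi_2^w\subseteq R_r$.

Now suppose $d=1$, and let $\alpha\equiv\beta$ be subdistributions with $\operatorname{supp}\beta\subseteq R_r$. We show that $\alpha(r)=0$. For each $s\in R_r$ there are a word $w$ and $t>0$ with $\pi_1^w\ge t\delta_r$ and $\pi_2^w\ge t\delta_s$. By (3),
$$t\,m(\delta_r,\delta_s)\le m(\pi_1^w,\pi_2^w)=0.$$
So, given $\varepsilon>0$, there are events $E_s$ with $P_{\delta_r}(E_s^c)+P_{\delta_s}(E_s)\le\varepsilon$. Their intersection $E=\bigcap_{s\in R_r}E_s$ satisfies $P_{\delta_r}(E)\ge1-n\varepsilon$, and $P_{\delta_s}(E)\le\varepsilon$ for all $s\in R_r$. Thus
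$$\alpha(r)(1-n\varepsilon)\le P_\alpha(E)=P_\beta(E)\le\varepsilon .$$
Letting $\varepsilon\to0$ gives $\alpha(r)=0$. ∎

### Proof of Theorem 1(c)

The algorithms are those of [3]. By Lemma 2, $c(\mu,\nu)$ is the value of a linear program, so $\mathit{min}(k)$ and $\mathit{con}(k)$ are computable rationals. To approximate $d$ within $\varepsilon$, increase $k$ until they differ by at most $\varepsilon$, and output $1-\mathit{min}(k)$. By (a), this terminates and is correct.

For the distance-1 problem, form the graph on $Q\times Q$ with an edge $(p,q)\to(r,s)$ whenever $M(a)(p,r)\,M(a)(q,s)>0$ for some letter $a$. Its paths are the pairs of paths of the chain that can emit the same word. So $s\in R_r$ exactly when $(r,s)$ is reachable from $\operatorname{supp}\pi_1\times\operatorname{supp}\pi_2$, and graph search finds all the sets $R_r$.

By (b), Lemma 2 and scaling, $d<1$ holds if and only if, for some $r\in Q$, the system
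$$\alpha,\beta\ge0,\qquad \alpha(r)=1,\qquad \beta(s)=0\ \ (s\notin R_r),\qquad (\alpha-\beta)M(u)\mathbf 1=0\ \ (u\in U)$$
is feasible. These are $n$ rational linear programs of polynomial size, so their feasibility can be decided in polynomial time [8]. ∎

This completes the proof of Theorem 1.

## 3. Consequences of the rate

Nothing in this section is needed for Theorem 1. We first make $\theta$ explicit.

**Proposition 4.** *Suppose the entries of all the matrices $M(a)$ are rational with common denominator $D$, and put*
$$\gamma=\frac1{(2n+1)!\,D^{\,n(2n+1)}} .$$
*Then Lemma 3 and Theorem 1(a) hold with $\theta=1-\gamma^2/8$.*

*Proof.* It suffices to show that $H\le1-\gamma^2/8$ on $K$. Fix $(\mu,\nu)\in K$. Minimize $t$ over the polytope of triples $(x,y,t)\in\mathbb R^{2n+1}$ in which $x$ and $y$ are distributions supported within $\operatorname{supp}\mu$ and $\operatorname{supp}\nu$ respectively, and
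$$-t\le(x-y)M(u)\mathbf 1\le t\le 1\qquad(u\in U).$$
The minimum $t^*$ is positive, since $t^*=0$ would give $x\equiv y$, contrary to $c(\mu,\nu)=0$.

After multiplication by $D^n$, all coefficients of the constraints are integers of absolute value at most $D^n$. The minimum is attained at a vertex. By Cramer's rule, $t^*$ is therefore a fraction with denominator at most $(2n+1)!\,(D^n)^{2n+1}$, and so $t^*\ge\gamma$.

Taking $(x,y)=(\mu,\nu)$ shows that $|\mu^u|$ and $|\nu^u|$ differ by at least $\gamma$ for some $u\in U$. Both lie in $[0,1]$, so their square roots differ by at least $\gamma/2$. Now apply (1). ∎

In general, $1-\theta$ must be exponentially small in the input size. Consider two states with only self-loops. The first always emits $a$, and the second emits $b$ with probability $p=2^{-\ell}$ and $a$ otherwise. Then $d=1$ and $\mathit{min}(k)=(1-p)^k$, which forces $\theta\ge(1-p)^2$.

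### Approximation in polynomial space

A *finite-word LMC* has nonnegative matrices $N(a)$ and a nonnegative column $\eta$ of stopping probabilities, with $\eta+\sum_aN(a)\mathbf 1=\mathbf 1$. Every state must be able to reach a state where $\eta$ is positive. An initial distribution $\pi$ gives the finite word $w$ the probability $\pi N(w)\eta$. We use the following result.

> **Theorem** (Kiefer [9, Theorem 11]). Given a rational finite-word LMC, two rational initial distributions and an error bound $\varepsilon>0$, all in binary, one can compute in polynomial space a number within $\varepsilon$ of the total variation distance of the two induced distributions on $\Sigma^*$.

**Corollary 5.** *Approximating the distance $d$ on infinite words, within an error $\varepsilon$ given in binary, reduces in polynomial time to the same problem for finite-word LMCs. Hence it can be done in polynomial space.*

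*Proof.* Assume $\varepsilon<1$. Take $\theta$ from Proposition 4, with $D$ the product of all denominators in $M$. The rational number $\lambda=\varepsilon(1-\theta)/(2n)$ is computable in polynomial time.

Stop the chain with probability $\lambda$ at each step: put $N(a)=(1-\lambda)M(a)$ and $\eta=\lambda\mathbf 1$. Starting from $\pi_i$, a word $w$ of length $k$ then has probability $\lambda(1-\lambda)^k|\pi_i^w|$. So the finite-word distance $d'$ satisfies
$$1-d'=\sum_{k\ge0}\lambda(1-\lambda)^k\,\mathit{min}(k).$$
The weights $\lambda(1-\lambda)^k$ sum to 1, and $0\le\mathit{min}(k)-(1-d)\le\theta^{\lfloor k/n\rfloor}$ by Theorem 1(a). Therefore
$$0\le d-d'\le\lambda\sum_{k\ge0}\theta^{\lfloor k/n\rfloor}=\frac{\lambda n}{1-\theta}=\frac\varepsilon2 .$$
It thus suffices to approximate $d'$ within $\varepsilon/2$. ∎

### A maximizing event

Chen and Kiefer [3, Theorem 11] exhibit an event attaining $d$, defined by the limit of the likelihood ratio. The rate gives a closely related event that needs no such limit. The argument is a standard one from the proof of the Hahn decomposition.

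**Corollary 6.** *Let $A$ be the set of infinite words all of whose sufficiently long prefixes $w$ satisfy $|\pi_1^w|\ge|\pi_2^w|$. Then $P_{\pi_1}(A)-P_{\pi_2}(A)=d$.*

*Proof.* Put $\Delta(E)=d-P_{\pi_1}(E)+P_{\pi_2}(E)\ge0$. Then
$$\Delta(E\cap F)=\Delta(E)+\Delta(F)-\Delta(E\cup F)\le\Delta(E)+\Delta(F).$$
Let $A_k$ be the event that the prefix $w$ of length $k$ satisfies $|\pi_1^w|\ge|\pi_2^w|$. We have $\Delta(A_k)=\mathit{min}(k)-(1-d)\le\theta^{\lfloor k/n\rfloor}$. By continuity of measure,
$$\Delta(A)=\lim_{j\to\infty}\Delta\Bigl(\bigcap_{k\ge j}A_k\Bigr)\le\lim_{j\to\infty}\sum_{k\ge j}\theta^{\lfloor k/n\rfloor}=0.\qquad∎$$
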